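\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Nonnegativity for Regular Systems of Weights]
{Nonnegativity for Regular Systems of Weights with Large Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Poincar\'e polynomial of a regular system of weights, in any number of
variables, is shown to have nonnegative coefficients once its indecomposable
weights are repeated often enough. The bound depends only on the degree, and the
system need not come from a singularity. The main step is the inequality
$\abs{F(z)}\le F(\abs z)$ for every polynomial
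$F(q)=\prod_{i=1}^n(1-q^{a_i})/(1-q^{b_i})$ with $\max a_i<2\min a_i$.
The constant $2$ is best possible. The case of small multiplicities is left open.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A \emph{system of weights} $W=(v_1,\dots,v_n;d)$ consists of a positive integer
$d$, the degree, and integers $0<v_i<d$, the weights. The order of the weights is
ignored. Following K.~Saito \cite{S}, we call $W$ \emph{regular} if
\begin{equation}
\rho_W(q):=\prod_{i=1}^n\frac{1-q^{d-v_i}}{1-q^{v_i}}
\label{eq:rho}
\end{equation}
is a polynomial, and then $\rho_W$ is its \emph{Poincar\'e polynomial}.
Counting zeros at roots of unity shows that $W$ is regular if and only if
\begin{equation}
\#\{i: m\mid v_i\}\le \#\{i: m\mid d-v_i\}\qquad\text{for all }m\ge1.
\label{eq:reg}
\end{equation}
This paper concerns the following

\begin{question}
\label{quest}
Does the Poincar\'e polynomial of every regular system of weights have nonnegative
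coefficients?
\end{question}

The answer is yes when some weighted homogeneous polynomial of type $W$ has an
isolated critical point at the origin, because $\rho_W$ is then the Hilbert series
of its Jacobian algebra. By a theorem of Kouchnirenko \cite{K} (see
\cite[Theorems 3.5 and 3.9]{HZ}), this happens exactly under the following condition.
\begin{itemize}
\item[(K)] For every nonempty $J\subset\{1,\dots,n\}$, there are at least $\abs J$
indices $i$ such that $d-v_i$ lies in the semigroup generated by the $v_j$, $j\in J$.
\end{itemize}
Saito \cite{S} showed that every regular system with $n\le3$ satisfies (K). This
fails for $n=4$. Ivlev's system
\begin{equation}
(1,24,33,58;\,265)
\label{eq:ivlev}
\end{equation}
is regular, but the weights $24$, $33$ violate (K) \cite[\S12.3]{AGV}. Hertling and
Mase \cite{HM} found many more such systems. For these the algebraic argument is
not available. Even under (K), Hertling and Zilke \cite[Open Problems 2 and 3]{HZ}
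ask for a combinatorial proof of nonnegativity, and for a way to exploit the
conditions that involve several weights at once.

Question \ref{quest} contains two conjectures on $q$-products. Stanton \cite{St}
(see also \cite{BS}, \cite{GK}) considered nonnegative integers $e_1,\dots,e_n$ with
$e_i=e_{n+1-i}$. He conjectured that if
\begin{equation}
\prod_{i=1}^n\left(\frac{1-q^{m+i}}{1-q^i}\right)^{e_i}
\label{eq:stanton}
\end{equation}
is a polynomial for every $m\ge0$, then its coefficients are nonnegative. Here
$d=m+n+1$ and the weight $i$ occurs $e_i$ times. Gatzweiler and Krattenthaler
\cite{GK} made the corresponding conjecture for a polynomial quotient of two Gaussian
polynomials with the same upper index. This is the case of consecutive weights.
Positivity of such products is studied through weighted complete intersections in
\cite{GLY}.

Deleting a weight $d/2$, or a pair of weights $v$, $d-v$, does not change $\rho_W$.
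Once all such deletions have been made in a regular system, \eqref{eq:reg} shows that
each $v_i$ is a proper divisor of some $d-v_j$, so that $v_i<d/2$. It is therefore
enough to treat systems whose weights are all less than $d/2$. We call these
\emph{proper}. A weight is \emph{indecomposable} if it is not a sum of two or more
weights, repetitions allowed. Our main result is

\begin{theorem}
\label{thm:main}
\begin{enumerate}
\item[(i)] If $W$ is any regular system of weights, then $\rho_W^k$ has nonnegative
coefficients for all sufficiently large $k$.
\item[(ii)] For each $d$ there is a number $K(d)$ with the following property. If $W$
is a proper regular system of degree $d$ in which every indecomposable weight occurs
at least $K(d)$ times, then $\rho_W$ has nonnegative coefficients.
\end{enumerate}
\end{theorem}

This does not settle Question \ref{quest}, since (ii) says nothing when an
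indecomposable weight has small multiplicity. It does answer the question for almost
all regular systems of each degree, while (K) can fail for a positive proportion of
them. See Corollary \ref{cor:almost} and the remark after it.

Theorem \ref{thm:main} is deduced from an inequality for more general products.

\begin{theorem}
\label{thm:ineq}
Let $n\ge1$, and let $a_1,\dots,a_n$, $b_1,\dots,b_n$ be positive integers with
$a_i\ne b_j$ for all $i$, $j$. Suppose that
\begin{equation}
F(q)=\prod_{i=1}^n\frac{1-q^{a_i}}{1-q^{b_i}}
\label{eq:F}
\end{equation}
is a polynomial and that
\begin{equation}
\max_i a_i<2\min_i a_i.
\label{eq:ratio}
\end{equation}
Then for all complex $z\ne0$,
\begin{equation}
\abs{F(z)}\le F(\abs z),
\label{eq:ineq}
\end{equation}
and the inequality is strict unless $z^{b_i}$ is a positive real number for every $i$.
\end{theorem}

The constant $2$ in \eqref{eq:ratio} cannot be increased (Proposition
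\ref{prop:sharp}). The polynomial $F$ itself may have negative coefficients. For
example, the coefficient of $q^{11}$ in
$$
\frac{(1-q^{11})(1-q^{20})}{(1-q^4)(1-q^5)}
$$
is $-1$.

The link between \eqref{eq:ineq} and the coefficients of high powers is due to
De~Angelis \cite{D}, and was developed by Bergweiler and Eremenko \cite{BE} and by
Michelen and Sahasrabudhe \cite{MS}. Given Theorem \ref{thm:ineq}, part (i) of Theorem
\ref{thm:main} could be deduced from the criterion in \cite{MS}. Part (ii) needs a
version with an extra fixed factor, in the spirit of Handelman \cite{H}. We prove that
version in Section \ref{sec:main}, so the proofs of both theorems are self-contained.

\subsection*{Notation}
For a polynomial $f$, the symbol $f\succeq0$ means that no coefficient of $f$ is
negative. The \emph{exponents} of $f$ are the $j$ for which the coefficient of $q^j$
is nonzero. We call $f$ \emph{palindromic} if $f(q)=q^{\deg f}f(1/q)$. A polynomial of
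the form \eqref{eq:F} is palindromic, has constant term $1$, and is positive on the
positive real axis. All semigroups are additive and contain $0$.

\section{Proof of Theorem \ref{thm:ineq}}
\label{sec:ineq}

We shall attach to each factor $1-q^x$ a correction that depends on its zeros near the
ray through $z$. After correction, every factor in the numerator is no larger than
every factor in the denominator. The total correction has the right sign because $F$
has no poles.

Fix real numbers $h>0$ and $s>0$. For $x>0$ and $\theta\in\R$ put
\begin{equation}
\Psi_x(\theta):=1+\frac{\sin^2x\theta}{\sinh^2xs}.
\label{eq:Psi}
\end{equation}
If $x$ is an integer and $z=\exp(-2s+2i\theta)$, then
\begin{equation}
\Psi_x(\theta)=\frac{\abs{1-z^x}^2}{(1-\abs z^x)^2}.
\label{eq:Psiz}
\end{equation}
The function $\Psi_x$ is even, has period $\pi/x$, and increases on $[0,\pi/(2x)]$.
Since $(\sin t)/t$ decreases on $(0,\pi)$ and $(\sinh t)/t$ increases on $(0,\infty)$,
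we have
\begin{equation}
\Psi_y(\epsilon)<\Psi_x(\epsilon)
\qquad\text{if } 0<x<y \text{ and } 0<\epsilon\le\frac{\pi}{2y}.
\label{eq:mono}
\end{equation}
Define
$$
\omega:=\frac{\pi}{2h},\qquad M:=\Psi_h(\omega),\qquad
G(\epsilon):=\frac{M}{\Psi_h(\min(\abs\epsilon,\omega))}.
$$
Thus $G\ge1$ everywhere, and $G(\epsilon)=1$ for $\abs\epsilon\ge\omega$. The corrected
factor is
\begin{equation}
P_x(\theta):=\Psi_x(\theta)\prod_{j\in\Z}G\Bigl(\theta-\frac{j\pi}{x}\Bigr).
\label{eq:P}
\end{equation}

\begin{lemma}
\label{lem:P}
\begin{enumerate}
\item[(i)] Suppose $0<x<h$. Let $\epsilon$ be the smaller of $\omega$ and the distance
from $\theta$ to $(\pi/x)\Z$. Then
$$
P_x(\theta)\ge M\,\frac{\Psi_x(\epsilon)}{\Psi_h(\epsilon)}.
$$
\item[(ii)] Suppose $h\le x\le2h$. Then $P_x(\theta)\le M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), keep only the factor $G$ that belongs to a nearest point of $(\pi/x)\Z$. It
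equals $M/\Psi_h(\epsilon)$, and $\Psi_x(\theta)\ge\Psi_x(\epsilon)$.

For (ii), choose two consecutive points of $(\pi/x)\Z$ that enclose $\theta$, and let
$\epsilon_1\le\epsilon_2$ be their distances from $\theta$. Then
$$
\epsilon_1+\epsilon_2=\frac{\pi}{x},\qquad \epsilon_1\le\frac{\pi}{2x}\le\omega.
$$
All other points of $(\pi/x)\Z$ are at distance at least $\pi/x\ge\omega$, so
$$
P_x(\theta)=\Psi_x(\epsilon_1)\,G(\epsilon_1)\,G(\epsilon_2).
$$
If $\epsilon_2\ge\omega$, then
$P_x(\theta)=M\Psi_x(\epsilon_1)/\Psi_h(\epsilon_1)\le M$ by \eqref{eq:mono}.

Assume now that $\epsilon_2<\omega$. We must show that
\begin{equation}
\Psi_x(\epsilon_1)\le\frac{\Psi_h(\epsilon_1)\Psi_h(\epsilon_2)}{M}.
\label{eq:two}
\end{equation}
Put $\lambda=x/h$, $A=h\epsilon_1$, $B=h\epsilon_2$ and $T=A+B$. Then
$$
1\le\lambda\le2,\qquad T=\frac{\pi}{\lambda}\in\Bigl[\frac\pi2,\pi\Bigr],\qquad
0<A\le B<\frac\pi2.
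$$
Also put
$$
X=\sin^2A\,\sin^2B,\qquad Y=\cos^2A\,\cos^2B,\qquad
w(t)=\frac{t^2}{\sinh^2ths}.
$$
With $S=\sinh^2hs$ we have $w(1)=1/S$ and $w(2)=1/(S(S+1))$. Since
$\sin^2A+\sin^2B=1+X-Y$, the right side of \eqref{eq:two} is
$$
\frac{(S+\sin^2A)(S+\sin^2B)}{S(S+1)}=1+(X-Y)\,w(1)+Y\,w(2).
$$
So \eqref{eq:two} is equivalent to
\begin{equation}
\frac{\sin^2\lambda A}{\lambda^2}\,w(\lambda)\le X\,w(1)-Y\bigl(w(1)-w(2)\bigr).
\label{eq:three}
\end{equation}
Let $\kappa=(\lambda^2-1)/3$. As $w(1)>w(2)$, inequality \eqref{eq:three} follows from
the three estimates
\begin{align}
\sin^2\lambda A&\le\lambda^2X,\label{eq:e1}\\
w(\lambda)&\le w(1)-\kappa\bigl(w(1)-w(2)\bigr),\label{eq:e2}\\
Y&\le\kappa X.\label{eq:e3}
\end{align}

To prove \eqref{eq:e1}, consider
$$
\varphi(t)=\lambda\sin t\,\sin(T-t)-\sin\lambda t
\qquad\Bigl(T-\frac\pi2\le t\le\frac T2\Bigr).
$$
On this interval $0\le\lambda t\le\pi/2$, and $y=T-2t$ lies in $[0,\pi/2]$. We find that
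$$
\varphi'(t)=\lambda\Bigl(\sin y-\sin\frac{\lambda y}{2}\Bigr)\ge0.
$$
At the left endpoint $\varphi(t)=\lambda\sin t-\sin\lambda t\ge0$. The interval contains
$A$, so $\varphi(A)\ge0$, which gives \eqref{eq:e1}.

The product formula
$$
w(t)=\frac{1}{h^2s^2}\prod_{m=1}^\infty\Bigl(1+\frac{t^2h^2s^2}{m^2\pi^2}\Bigr)^{-2}
$$
shows that $\log w$, and hence $w$, is a convex function of $t^2$. Since
$\lambda^2=(1-\kappa)\cdot1+\kappa\cdot4$ with $0\le\kappa\le1$, we obtain
\eqref{eq:e2}.

Finally, $\cos T\le0$ and $\sin A\sin B\le\sin^2(T/2)$, so
$$
0<\cot A\cot B=1+\frac{\cos T}{\sin A\sin B}
\le1+\frac{\cos T}{\sin^2(T/2)}=\cot^2\frac T2 .
$$
Let $\tau=1-1/\lambda\in[0,1/2]$. By convexity of the tangent,
$\cot(T/2)=\tan(\pi\tau/2)\le2\tau$. Also $4\tau^2\le\tau/(1-\tau)=\lambda-1$. Hence
$$
\frac YX\le(2\tau)^4\le(\lambda-1)^2\le\frac{\lambda^2-1}{3},
$$
where the last step uses $1\le\lambda\le2$. This is \eqref{eq:e3}.
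\end{proof}

We now prove the theorem. Take $h=\min a_i$, so that $h\le a_i<2h$ for all $i$. As $F$
is a polynomial, each $b_i$ divides some $a_j$. Since $b_i\ne a_j$, we have
\begin{equation}
b_i<h\qquad(1\le i\le n).
\label{eq:bh}
\end{equation}

First let $z=\exp(-2s+2i\theta)$ with $s>0$. For $\beta\in\R$ let $\mu(\beta)$ be the
order of vanishing of $F$ at $e^{2i\beta}$, that is,
$$
\mu(\beta)=\#\{j:a_j\beta\in\pi\Z\}-\#\{j:b_j\beta\in\pi\Z\}\ge0.
$$
By \eqref{eq:Psiz} and \eqref{eq:P},
$$
\prod_{j=1}^n\frac{P_{a_j}(\theta)}{P_{b_j}(\theta)}
=\frac{\abs{F(z)}^2}{F(\abs z)^2}\prod_{\beta\in\R}G(\theta-\beta)^{\mu(\beta)}
\ge\frac{\abs{F(z)}^2}{F(\abs z)^2},
$$
where only finitely many factors differ from $1$. Let $\delta_j$ be the smaller of
$\omega$ and the distance from $\theta$ to $(\pi/b_j)\Z$. Lemma \ref{lem:P} gives
\begin{equation}
\frac{\abs{F(z)}^2}{F(\abs z)^2}\le
\prod_{j=1}^n\frac{\Psi_h(\delta_j)}{\Psi_{b_j}(\delta_j)}.
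\label{eq:bound}
\end{equation}
The $j$th factor on the right equals $1$ if $\delta_j=0$, that is, if $z^{b_j}>0$.
Otherwise it is less than $1$, by \eqref{eq:mono} and \eqref{eq:bh}. This proves the
theorem for $\abs z<1$.

For $\abs z=1$, keep $\theta$ fixed and let $s\to0$ in \eqref{eq:bound}. The numbers
$\delta_j$ do not depend on $s$, and a factor with $\delta_j>0$ tends to
$$
\left(\frac{b_j\sin h\delta_j}{h\sin b_j\delta_j}\right)^2<1.
$$
So the theorem holds on the unit circle as well. The case $\abs z>1$ follows on
replacing $z$ by $1/z$, because $F$ is palindromic. \qed

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

We first pass from \eqref{eq:ineq} to coefficients.

\begin{prop}
\label{prop:power}
Let $F$ satisfy the hypotheses of Theorem \ref{thm:ineq}. Let $\Gamma$ be the semigroup
generated by $b_1,\dots,b_n$, and suppose that every $a_i$ lies in $\Gamma$. Let $f$ be
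a real palindromic polynomial with $f(0)=1$ which is positive on the positive real axis
and whose exponents lie in $\Gamma$. Then $fF^k\succeq0$ for all sufficiently large $k$.
\end{prop}

\begin{proof}
On dividing all exponents by $\gcd(b_1,\dots,b_n)$, we may assume that this gcd is $1$.
Let $D=\deg F$, and write
$$
f=\sum_jf_jq^j,\qquad F=\sum_jg_jq^j,\qquad F^k=\sum_{\ell}c(\ell)q^\ell,
$$
with $c(\ell)=0$ for $\ell<0$. The exponents of $F$ lie in $\Gamma$. A minimal generator
$\gamma$ of $\Gamma$ is one of the $b_i$. It is therefore none of the $a_i$, and it is
not a sum of two nonzero elements of $\Gamma$. Hence
\begin{equation}
g_\gamma=\#\{i:b_i=\gamma\}\ge1.
\label{eq:gen}
\end{equation}
Put
$$
C=\sum_jj\abs{g_j}+\sum_j\abs{f_j},\qquad \eta=\frac1{8C}.
$$
We examine the coefficient of $q^\ell$ in $fF^k$ in three ranges.

\medskip
\noindent
{\it Case 1.} $\ell\le\eta k/4$. We show by induction on $\ell$ that
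\begin{equation}
c(\ell)\ge0\quad\text{and}\quad c(\ell-j)\le\eta\,c(\ell)
\quad\text{for all } j\in\Gamma\setminus\{0\}.
\label{eq:ind}
\end{equation}
This is clear for $\ell\le0$. Let $\ell\ge1$. Comparing coefficients in
$F\cdot(F^k)'=kF'F^k$ gives Euler's recurrence
\begin{equation}
\ell\,c(\ell)=\sum_{j\ge1}\bigl((k+1)j-\ell\bigr)\,g_j\,c(\ell-j),
\label{eq:rec}
\end{equation}
and here $k/2\le(k+1)j-\ell\le2kj$. By induction every $c(\ell-j)$ in \eqref{eq:rec} is
nonnegative. Let $m$ be the largest value of $c(\ell-\gamma)$ over the minimal generators
$\gamma$ of $\Gamma$. Any other nonzero $j\in\Gamma$ has the form $\gamma+j'$ with
$j'\in\Gamma\setminus\{0\}$, so by induction
$$
c(\ell-j)\le\eta\,c(\ell-\gamma)\le\eta m.
$$
Now \eqref{eq:gen} and \eqref{eq:rec} give
$$
\ell\,c(\ell)\ge\frac{km}{2}-2kC\eta m=\frac{km}{4}.
$$
Thus $0\le m\le\eta\,c(\ell)$, and \eqref{eq:ind} follows. The coefficient we want is
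$$
\sum_jf_j\,c(\ell-j)\ge(1-C\eta)\,c(\ell)\ge0.
$$

\medskip
\noindent
{\it Case 2.} $\eta k/4<\ell\le(kD+\deg f)/2$. For large $k$ we have
$\ell/k\in[\eta/4,3D/4]$. Let $\Lambda(u)=\log F(e^u)$ for $u\in\R$. By \eqref{eq:bh}
each $b_i$ is less than $a_i$, so
$$
\Lambda''(u)=\frac14\sum_{i=1}^n
\left(\frac{b_i^2}{\sinh^2(b_iu/2)}-\frac{a_i^2}{\sinh^2(a_iu/2)}\right)>0
\qquad(u\ne0),
$$
and $\Lambda''(0)=\sum_i(a_i^2-b_i^2)/12>0$. Hence $\Lambda'$ increases from $0$ to $D$.
The solution $u$ of $\Lambda'(u)=\ell/k$ therefore lies in a compact interval $U$ that
does not depend on $k$ or $\ell$. Put $r=e^u$ and
$$
\phi_u(t)=\frac{F(re^{it})}{F(r)}\,e^{-it\Lambda'(u)}.
$$
By Cauchy's formula the coefficient of $q^\ell$ in $fF^k$ equals
\begin{equation}
\frac{F(r)^k}{2\pi r^\ell}\int_{-\pi}^{\pi}f(re^{it})\,\phi_u(t)^k\,dt.
\label{eq:cauchy}
\end{equation}
As $t\to0$ we have
$$
\phi_u(t)=\exp\bigl(-\tfrac12\Lambda''(u)t^2+O(\abs t^3)\bigr),
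$$
uniformly for $u\in U$. Since the $b_i$ have no common factor, Theorem \ref{thm:ineq}
gives $\abs{\phi_u(t)}<1$ for $0<\abs t\le\pi$. By compactness there is a $c_0>0$ such
that
$$
\abs{\phi_u(t)}\le e^{-c_0t^2}\qquad(u\in U,\ \abs t\le\pi).
$$
Substituting $t=y/\sqrt k$ and using dominated convergence, we obtain
$$
\sqrt k\int_{-\pi}^{\pi}f(re^{it})\,\phi_u(t)^k\,dt\longrightarrow
f(r)\sqrt{\frac{2\pi}{\Lambda''(u)}}\qquad(k\to\infty),
$$
uniformly for $u\in U$. The limit has a positive lower bound on $U$. So for all large $k$
the number \eqref{eq:cauchy} is positive throughout this range of $\ell$.

\medskip
\noindent
{\it Case 3.} $\ell>(kD+\deg f)/2$. The polynomial $fF^k$ is palindromic of degree
$kD+\deg f$, so this range reduces to the first two.
\end{proof}

Let $W=(v_1,\dots,v_n;d)$ be a proper regular system with $n\ge1$, and let $\Gamma(W)$ be
the semigroup generated by its weights. Put $a_i=d-v_i$ and $b_i=v_i$. Then
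$$
b_i<\frac d2<a_j<d\qquad\text{for all } i,j,
$$
so $\rho_W$ satisfies the hypotheses of Theorem \ref{thm:ineq}. By \eqref{eq:reg}, for each
$i$ there are an index $j$ and an integer $c\ge1$ with $d-v_j=cv_i$. Therefore
\begin{equation}
d-v_i=v_j+(c-1)v_i\in\Gamma(W).
\label{eq:cover}
\end{equation}
In particular the exponents of $\rho_W$ lie in $\Gamma(W)$, and Proposition
\ref{prop:power} applies with $F=\rho_W$. Taking $f=1$ proves part (i) for proper systems,
and hence for all regular systems.

We turn to part (ii), where we may assume $d\ge3$. Identify a proper system of degree $d$
with the vector $(e_v)_{1\le v<d/2}$ of multiplicities of its weights. Adding two vectors
multiplies the corresponding products \eqref{eq:rho}. By \eqref{eq:reg}, the regular
systems are the lattice points of the rational polyhedral cone
\begin{equation}
\mathcal C_d:=\Bigl\{(e_v):\ e_v\ge0,\quad
\sum_{m\mid v}e_v\le\sum_{m\mid d-v}e_v\ \ (1\le m<d)\Bigr\},
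\label{eq:cone}
\end{equation}
where the sums are over $v$. By Gordan's lemma these lattice points form a monoid with
finitely many nonzero generators $W_1,\dots,W_t$. Write $\rho_i=\rho_{W_i}$. By part (i)
there is an $N\ge1$ such that
\begin{equation}
\rho_i^N\succeq0\qquad(1\le i\le t).
\label{eq:N}
\end{equation}

For nonempty $I\subset\{1,\dots,t\}$ let $W_I=\sum_{i\in I}W_i$. Consider the pairs
$(I,f)$ such that
$$
f=\prod_{i=1}^t\rho_i^{r_i},\qquad 0\le r_i<N,
$$
and the exponents of $f$ lie in $\Gamma(W_I)$. There are finitely many of them. By
Proposition \ref{prop:power} we can choose one $L\ge1$ such that
\begin{equation}
f\,\rho_{W_I}^{NL}\succeq0
\label{eq:L}
\end{equation}
for all these pairs. Define $K(d)=NL\nu$, where $\nu$ is the total number of weights in
$W_1,\dots,W_t$, counted with multiplicity.

Now let $W=\sum_ik_iW_i$ be nonempty and satisfy the hypothesis of (ii). Put
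$$
I=\{i:k_i\ge NL\}.
$$
A weight that occurs in no $W_i$ with $i\in I$ has multiplicity less than $K(d)$ in $W$.
So $I$ is nonempty, and every indecomposable weight of $W$ occurs in $W_I$. The
indecomposable weights generate $\Gamma(W)$, whence $\Gamma(W_I)=\Gamma(W)$.

Let $r_i$ be the remainder of $k_i$ on division by $N$, and let $f=\prod_i\rho_i^{r_i}$.
If $r_i>0$, then the weights of $W_i$ are weights of $W$. So by \eqref{eq:cover} the
exponents of $f$ lie in $\Gamma(W_I)$. We have
\begin{equation}
\rho_W=\bigl(f\,\rho_{W_I}^{NL}\bigr)\,
\prod_{i\in I}\bigl(\rho_i^N\bigr)^{\lfloor k_i/N\rfloor-L}\,
\prod_{i\notin I}\bigl(\rho_i^N\bigr)^{\lfloor k_i/N\rfloor}.
\label{eq:factor}
\end{equation}
Every factor on the right has nonnegative coefficients, by \eqref{eq:N} and \eqref{eq:L}.
Hence $\rho_W\succeq0$. \qed

\section{Further Results on Products}
\label{sec:further}

Under \eqref{eq:ratio} we can say exactly which products have a nonnegative power.

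\begin{cor}
\label{cor:iff}
Let $F$ satisfy the hypotheses of Theorem \ref{thm:ineq}. The following are equivalent.
\begin{enumerate}
\item[(i)] $F^k\succeq0$ for all sufficiently large $k$.
\item[(ii)] $F^k\succeq0$ for some $k\ge1$.
\item[(iii)] Every $a_i$ lies in the semigroup $\Gamma$ generated by $b_1,\dots,b_n$.
\end{enumerate}
\end{cor}

\begin{proof}
Proposition \ref{prop:power} shows that (iii) implies (i), and (i) implies (ii). Suppose
that (iii) fails, and let $a$ be the least $a_i$ outside $\Gamma$. The factors of $F$ that
come from the $b_i$ and from the $a_i<a$ involve only exponents in $\Gamma$. So the
coefficient of $q^a$ in $F^k$ is $-k\,\#\{i:a_i=a\}$, and (ii) fails.
\end{proof}

\begin{prop}
\label{prop:sharp}
Theorem \ref{thm:ineq} and Corollary \ref{cor:iff} both become false if the constant $2$ in
\eqref{eq:ratio} is replaced by any larger number.
\end{prop}

\begin{proof}
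Let $p\ge3$ be odd. The polynomial
$$
H(q)=\frac{(1-q^p)(1-q^{2p+4})}{(1-q^2)(1-q^{p+2})}
=\frac{1-q^p}{1-q}\cdot\frac{1+q^{p+2}}{1+q}
$$
satisfies $H(1)=p$ and $H(-1)=p+2$. Choose $m$ with $(p+2)^m>p^{m+1}$, and put
$$
F(q)=H(q)^m\,\frac{1-q^p}{1-q}.
$$
The $a_i$ take the values $p$ and $2p+4$, whose ratio tends to $2$ as $p\to\infty$. The
$b_i$ take the values $1$, $2$ and $p+2$, so condition (iii) of Corollary \ref{cor:iff}
holds. But $F(-1)>F(1)$. Thus \eqref{eq:ineq} fails, and $F^k\succeq0$ for no $k\ge1$.
\end{proof}

Next we measure how much of Question \ref{quest} is covered by Theorem \ref{thm:main}.

\begin{cor}
\label{cor:almost}
Fix $d\ge3$. Among the proper regular systems of degree $d$ with at most $n$ weights, the
proportion with $\rho_W\succeq0$ is $1-O_d(1/n)$.
\end{cor}

\begin{proof}
Let $\Delta$ be the dimension of the cone $\mathcal C_d$. The number of its lattice points
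with $\sum e_v\le n$ has order $n^\Delta$. The cone contains $(1,\dots,1)$, because the
corresponding product is a Gaussian polynomial. So no coordinate vanishes identically on
$\mathcal C_d$. The points with some $e_v<K(d)$ therefore lie on finitely many affine
hyperplanes in the span of $\mathcal C_d$, and there are $O_d(n^{\Delta-1})$ of them. Theorem
\ref{thm:main}(ii) applies to all the others.
\end{proof}

This does not follow from Kouchnirenko's theorem. Take $d=265$, and let $\Gamma$ be the
semigroup generated by $24$ and $33$. Condition (K) implies the homogeneous inequality
$$
\sum_{v\in\Gamma}e_v\le\sum_{d-v\in\Gamma}e_v.
$$
For the system \eqref{eq:ivlev} the left side is $2$ and the right side is $1$. So (K) fails
on a nonempty relatively open subcone of $\mathcal C_{265}$, and hence for a positive
proportion of the proper regular systems of this degree.

Finally, for Stanton's products the bound on the multiplicity can be taken independent of
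$m$, and the product need only be a polynomial for the one value of $m$ in question.

\begin{cor}
\label{cor:stanton}
For each $n$ there is a number $K'(n)$ with the following property. Let $e_1,\dots,e_n$ be
nonnegative integers with $e_i=e_{n+1-i}$ and $e_1\ge K'(n)$. Then \eqref{eq:stanton} has
nonnegative coefficients for every $m\ge0$ for which it is a polynomial.
\end{cor}

\begin{proof}
For $m=0$ the product is $1$. If $m\ge1$, the weight $1$ is not affected by the passage to a
proper system, and it is then the only indecomposable weight. So Theorem \ref{thm:main}(ii)
covers $1\le m\le n^2$ if we take
$$
K'(n)=\max_{1\le m\le n^2}K(m+n+1).
$$
Let $m>n^2$, so that every $d-v_i$ exceeds $n^2$. A semigroup generated by positive integers
at most $n$ contains all multiples of their gcd that exceed $n^2$. Hence \eqref{eq:reg}
implies (K), and Kouchnirenko's theorem applies.
\end{proof}

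\end{document}
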